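\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tf}{\tilde f}
\newcommand{\tS}{\tilde S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

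\begin{document}

\title{Solitary waves in time-dependent potentials\\ beyond the logarithmic time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A soliton of the nonlinear Schr\"odinger equation in an external potential $V(t,hx)$, $h\ll1$, is known to persist and to obey Newton's equations for times of order $|\log h|/h$. We extend this to times of order $h^{-5/4}$, for local nonlinearities in dimensions $N\le3$. The potential may vary at any rate in time, and the linearized operator may have internal modes, embedded eigenvalues and threshold resonances. For one-dimensional solitons which have none of these, we reach times of order $h^{-7/4}$. We show that this time scale, and the accompanying bounds on the fluctuation, are optimal.
\end{abstract}

\section{Introduction}

\subsection{Heuristic discussion and earlier results}

We consider the equation
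\begin{equation}\label{NLS}
i\partial_t\psi=(-\Delta+V_h(t,x))\psi-f(\psi),\qquad V_h(t,x)=V(t,hx),\quad x\in\R^N,
\end{equation}
with initial condition close to a stable soliton. For small $h$, the soliton moves like a classical particle. For static potentials and times of order $1/h$, this was proved in \cite{BJ,FTY,FGJS}; see also the recent paper \cite{AC} on the cubic-quintic equation. Abou Salem \cite{AS} allowed the potential to depend on time, with no slowness in $t$, and gained a logarithm. He showed that for $\nu\in(0,1)$, a fluctuation of initial size $h$ remains $O(h^{1-\nu/2})$ in $H^1$ up to time $C\nu|\log h|/h$. Later work has improved the error on the same time scale. Holmer and Zworski \cite{HZ} obtained $O(h^{2-\nu})$ for the one-dimensional cubic equation with a static potential and exact soliton data, and Datchev and Ventura \cite{DV} treated the Hartree equation. The dependence on a coupling constant is tracked in \cite{ASS}.

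Longer times have been reached in special static situations. These include small oscillations at the bottom of a convex confining potential \cite{JFGS}, and weak decaying potentials in three dimensions under spectral hypotheses \cite{BM}. For general slowly varying potentials, even static ones, we know of no result beyond $|\log h|/h$.

All the logarithmic results control the fluctuation $w$ by its energy in the frame of the soliton, following Weinstein \cite{We1,We2}. Radiation far from the soliton feels a relative force of size $h$. The energy method therefore leads to a factor $e^{Cht}$. But this force does not change the {\it mass} of the radiation, and as long as the mass is under control, the force can only make $\|w\|_{H^1}$ grow by a factor $1+ht$. We thus look for a Lyapunov functional which is equivalent to $\|w\|_{L^2}^2$ and whose rate of change involves only the fluctuation near the soliton. To estimate that rate, we show that radiation spends only a fraction $O(h)$ of the time near the soliton, whatever the potential does.

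This picture also predicts a limit. The potential deforms the soliton with a force of size $h^2$. If this force oscillates in phase with returning radiation, it increases $\|w\|_{L^2}$ at the rate $h^2\cdot h^{1/2}$. The radiation can then be accelerated to velocity $ht$, so that $\|w\|_{H^1}\approx h^{7/2}t^2$. This is of order one at $t=h^{-7/4}$. Theorems \ref{th:main}(ii) and \ref{th:sharp} below confirm the prediction.

Several of our tools come from the theory of asymptotic stability. Localized virial estimates are used there in \cite{KMM,Ma}, and they are combined with smoothing estimates for a truncated fluctuation by Cuccagna and Maeda \cite{CM}. Forced virial estimates for gray solitons in a slowly varying field appear in \cite{HM}. The fact that the sign of the linearized operator differs from the free one by a localized operator goes back to Buslaev and Perelman \cite{BP}; see also \cite{BS}. Our treatment of the thresholds is a coarse form of the resolvent expansions of \cite{JK,Mu}.

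\subsection{Notation}

We write $\|\cdot\|$ for the norm of $L^2(\R^N)$, $\la u,v\ra=\Re\int u\bar v$, and $\la x\ra=(1+|x|^2)^{1/2}$. Multiplication by $-i$ is denoted by $J$. Derivatives $Df$, $D^2f$ are taken in the real sense. We set
\[
(T_{av\gamma}u)(x)=e^{i(\frac12v\cdot(x-a)+\gamma)}u(x-a),\qquad \rho(x)=e^{-\delta\la x\ra},
\]
where $\delta>0$ is small and depends only on the nonlinearity and the soliton. Let $D_0=\{|x|\le1\}$ and $D_j=\{2^{j-1}<|x|\le2^j\}$. The Agmon--H\"ormander space and its dual have the norms
\[
\|u\|_{\cB}=\sum_{j\ge0}2^{j/2}\|u\|_{L^2(D_j)},\qquad \|u\|_{\cB^*}=\sup_{j\ge0}2^{-j/2}\|u\|_{L^2(D_j)}.
\]

\subsection{Description of the problem}

The solitons of \eqref{NLS} with $V=0$ are the functions $T_{av\gamma}\eta_\mu$, where $\eta_\mu>0$ is radial and
\begin{equation}\label{eta}
(-\Delta+\mu)\eta_\mu=f(\eta_\mu).
\end{equation}
We assume that, for some $a_0,v_0,\gamma_0,\mu_0$,
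\begin{equation}\label{data}
\|T_{a_0v_0\gamma_0}^{-1}\psi_0-\eta_{\mu_0}\|_{H^1}\le\e_0 .
\end{equation}
We define the constant $\mu_1=\mu_0+O(\e_0)$ by $\|\eta_{\mu_1}\|=\|\psi_0\|$, and we look for a decomposition
\begin{equation}\label{dec}
\psi(t)=T_{a(t)v(t)\gamma(t)}\big(\eta_{\mu_1}+w(t)\big).
\end{equation}
The deviation from the classical equations of motion is $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, where
\begin{equation}\label{alpha}
\alpha_1=\dot a-v,\quad \alpha_2=\tfrac12\dot v+\nabla V_h(t,a),\quad
\alpha_3=\dot\gamma-\mu_1+\tfrac14v^2-\tfrac12v\cdot\dot a+V_h(t,a).
\end{equation}
For pure powers and the initial data of \cite{AS}, our result reads as follows.

\begin{theorem}\label{th:power}
Let $f(\psi)=|\psi|^s\psi$ with $1<s<4/N$, let $V$ satisfy (A2) below, and let \eqref{data} hold with $\mu_0>0$ and $\e_0=h$. There are $c,C>0$ such that, for small $h$ and $0\le t\le ch^{-5/4}$, the solution has the form \eqref{dec} with
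\[
\|w\|\le Ch(1+ht),\qquad\|w\|_{H^1}\le Ch(1+ht)^2,\qquad|\alpha|\le Ch^2(1+ht)^2 .
\]
\end{theorem}

On the time interval of \cite{AS}, this replaces $h^{1-\nu/2}$ by $h|\log h|^2$. As in \cite{AS}, the statement is that the equations of motion hold up to small errors. We do not claim that $a(t)$ stays close to one exact classical trajectory. Near an unstable equilibrium, that cannot be expected beyond logarithmic times; see \cite{Po}.

Section \ref{s:main} contains the assumptions and the general results. Section \ref{s:lin} is about the linearized equation. The main theorem is proved in Section \ref{s:proof}, and its optimality in Section \ref{s:sharp}.

\section{Main Results}\label{s:main}

\subsection{The Model}

\begin{itemize}
\item[(A1)] {\it Nonlinearity.} We have $1\le N\le3$. The function $f\in C^2(\C,\C)$ satisfies $f(e^{i\gamma}z)=e^{i\gamma}f(z)$, $f(\R)\subset\R$ and $Df(0)=0$. For some $\theta\in(0,1]$ and $p\ge3$, with $p=3$ if $N=3$,
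\[
|D^2f(z)-D^2f(z')|\le C(1+|z|+|z'|)^{p-2-\theta}|z-z'|^\theta .
\]
\item[(A2)] {\it External potential.} $V\in C^1(\R,C^2_b(\R^N))$ is real, and $|\nabla V|+|\nabla^2V|\le M$.
\item[(A3)] {\it Solitary waves.} On an open interval $I\subset(0,\infty)$ containing $\mu_0$, there is a $C^1$ curve $\mu\mapsto\eta_\mu\in H^2$ of positive radial solutions of \eqref{eta}, with $\partial_\mu\|\eta_\mu\|^2>0$.
\item[(A4)] {\it Coercivity.} Let $\eta=\eta_{\mu_0}$, $\cV=Df(\eta)$, $\cL=-\Delta+\mu_0-\cV$, and let
\[
\cT=\operatorname{span}_\R\{\partial_j\eta,\ ix_j\eta,\ i\eta,\ \partial_\mu\eta\}
\]
be the tangent space of the soliton manifold at $\eta$. Then $\la\cL w,w\ra\gtrsim\|w\|_{H^1}^2$ for all $w\in H^1$ orthogonal to $J\cT$.
\end{itemize}
The next condition is assumed only where it is mentioned. It concerns the complexification of $J\cL$.
\begin{itemize}
\item[(A5)] {\it No internal modes or resonances.} We have $N=1$, the operator $J\cL$ has no nonzero eigenvalue, and $J\cL\xi=\pm i\mu_0\xi$ has no nonzero bounded solution.
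\end{itemize}

\begin{remark}
Assumption (A4) is the form in which stability and the null space condition are used in \cite{FGJS,AS}. It follows from (A3) if $\cL$ has exactly one negative eigenvalue and its kernel is spanned by $i\eta$ and the $\partial_j\eta$. The powers in Theorem \ref{th:power} satisfy (A1), (A3) and (A4) \cite{We1,Kw}. They are all the stable powers with the $C^2$ regularity required in the general theorem of \cite{AS}. That theorem also admits nonlinearities outside (A1), notably of Hartree type, which we do not treat.

For $N=1$, $f(z)=|z|^2z-|z|^4z$ and small $\mu_0$, (A1) holds with $\theta=1$, and (A3)--(A5) hold as well. See \cite{Ma} and, for (A5), \cite[Theorem 1 and Corollary 2]{Ri}.
\end{remark}

We use two standard facts. First, $\eta_\mu$, $\partial_\mu\eta_\mu$ and their spatial derivatives up to order two decay exponentially, locally uniformly in $\mu$. Second, \eqref{NLS} is locally well-posed in $H^1$, it conserves $\|\psi\|$, and solutions continue as long as their $H^1$ norm is bounded \cite[Proposition 1]{AS}.

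\subsection{Statement of the Main Results}

\begin{theorem}\label{th:main}
Consider either of the following cases.
\begin{itemize}
\item[(i)] (A1)--(A4) hold, and $\beta=1$.
\item[(ii)] (A1)--(A5) hold, and $\beta=3/2$.
\end{itemize}
There are $c,C,h_0>0$, depending only on $f$, the soliton curve, $\mu_0$ and $M$, with the following property. If $0<h\le h_0$ and \eqref{data} holds with $0\le\e_0\le h^{3/4}$, then for
\[
0\le t\le c\,h^{-\beta-1/4}
\]
the solution of \eqref{NLS} exists and has the form \eqref{dec}, with $C^1$ parameters. With $\e(t)=\e_0+h^\beta(1+ht)$, we have
\[
\|w(t)\|\le C\e(t),\qquad\|w(t)\|_{H^1}\le C(1+ht)\e(t),\qquad|\alpha(t)|\le C\big(h^2+\e(t)^2\big).
\]
\end{theorem}

Theorem \ref{th:power} is a special case of (i). The constants do not depend on $\partial_tV$ or on $v_0$. The error in Newton's equations is at most $O(h^{3/2})$, while the force is of order $h$.

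To state optimality, fix a compact interval $I_0\subset I$ containing $\mu_0$, and put
\[
\dist_j(\psi)=\inf\big\{\|T_{av\gamma}^{-1}\psi-\eta_\mu\|_{H^j}:\ a,v,\gamma\in\R,\ \mu\in I_0\big\},\qquad j=0,1.
\]

\begin{theorem}\label{th:sharp}
Assume (A1) with $\theta=1$, and (A3)--(A5). Let $\psi_0=\eta_{\mu_0}$. There are $n_0,c,c_1>0$ such that, for small $h$ and $n_0/h\le T\le ch^{-7/4}$, there is a real potential $V\in C^\infty(\R^2)$ for which
\[
\dist_0(\psi(T))\ge c_1h^{5/2}T,\qquad\dist_1(\psi(T))\ge c_1h^{7/2}T^2 .
\]
The potential and each of its derivatives are bounded independently of $h$ and $T$. Moreover, there is a single potential $V$, bounded with all its derivatives, such that $\dist_1(\psi(ch^{-7/4}))\ge c_1c^2$ along a sequence $h\to0$.
\end{theorem}

Thus both bounds on $w$ in case (ii) are attained for $\e_0=0$, and $h^{-7/4}$ is exactly the time scale on which closeness in $H^1$ can be lost. In particular, the best exponent valid under (A1)--(A4) alone lies between $5/4$ and $7/4$. We do not determine it.

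\section{Properties of the linearized equation}\label{s:lin}

From now on $\mu=\mu_0$. We identify $w$ with $(w,\bar w)$ and extend real-linear operators to $L^2(\R^N,\C^2)$. The Hermitian product extending $\la\cdot,\cdot\ra$ is written $(\cdot,\cdot)$. Then $\cV$ is a real symmetric, exponentially decaying matrix potential in $W^{1,\infty}$. With $\sigma_3=\operatorname{diag}(1,-1)$,
\[
J=-i\sigma_3,\qquad J\cL=-iH,\qquad H:=\sigma_3\cL,\qquad H_0:=\sigma_3(-\Delta+\mu).
\]
Exchanging the two components turns $H$ into $-H$. If $y\in H^2$ and $(H-\lambda)y=\cF$, pairing with $\rho^2\sigma_3y$ gives
\begin{equation}\label{ell}
\|\rho y\|_{H^1}\lesssim\la\lambda\ra^{1/2}\|\rho y\|+\|\rho\cF\|.
\end{equation}

\subsection{Functional calculus}

The operator $J\cL$ maps $\cT$ to itself, and its square vanishes there. By (A3), the form $\la\cdot,J\cdot\ra$ is nondegenerate on $\cT$. Let $\Pi_0$ be the projection onto $\cT$ along $(J\cT)^\perp$, and let $\Pi=1-\Pi_0$. Both commute with $H$.

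By (A4), $X=\Pi H^1$ is a Hilbert space with the product $(\cL\cdot,\cdot)$. On $X$, the operator $H$ with domain $X\cap H^3$ is symmetric. It is self-adjoint, because $H\pm i\tau:H^3\to H^1$ is invertible for large $\tau$. It is invertible, because $\|w\|_{H^1}^2\lesssim(\cL w,w)\le\|Hw\|\|w\|$ on $X$.

For a bounded Borel function $m$ on the spectrum, we define $m(H)$ on $X$ by the spectral theorem and extend it by zero on $\cT$. On $X$ we have $(\sigma_3w,w')=(\cL H^{-1}w,w')$. Hence the $L^2$-adjoint of $m(H)$ is $\sigma_3\bar m(H)\sigma_3$. So $m(H)$ is bounded on $H^{-1}$ as well as on $H^1$, and interpolation gives
\begin{equation}\label{calc}
\|m(H)\|_{L^2\to L^2}\lesssim\sup|m| .
\end{equation}
In particular, the spectrum of $H$ on $L^2$ is real. By the Fredholm alternative, its part in $(-\mu,\mu)$ consists of eigenvalues.

\subsection{Resolvent estimates}

\begin{lemma}\label{l:res}
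The operator $H$ has finitely many eigenvalues. Those different from $0,\pm\mu$ have finite multiplicity, and their eigenfunctions lie in $e^{-\delta'\la x\ra}L^2$ for some $\delta'>0$. Let $P_p$ be the spectral projection for these eigenvalues, and let $P_c=\Pi-P_p$. For $0<\Im\lambda\le1$,
\begin{equation}\label{res}
\|\rho(H-\lambda)^{-1}P_c\cF\|\lesssim\la\lambda\ra^{-1/2}\big(1+|\lambda^2-\mu^2|^{-1}\big)\|\cF\|_{\cB}.
\end{equation}
Under (A5), $P_c=\Pi$ and the term $|\lambda^2-\mu^2|^{-1}$ can be omitted.
\end{lemma}

\begin{proof}
Let $G(\lambda)=(\cL-\lambda\sigma_3)^{-1}=(H-\lambda)^{-1}\sigma_3$, and let $G_0(\lambda)$ be the same operator with $\cV=0$. It is diagonal, with entries $(-\Delta+\mu\mp\lambda)^{-1}$. Put $\cV_1=\rho^{-2}\cV$. For $\Im\lambda>0$,
\begin{equation}\label{BS}
\rho G\rho=(1-\rho G_0\rho\,\cV_1)^{-1}\rho G_0\rho .
\end{equation}
We use the Agmon--H\"ormander estimate \cite{AH}, in the form $\|G_0(\lambda)\|_{\cB\to\cB^*}\lesssim\la\lambda\ra^{-1/2}$ outside any fixed neighbourhood of $\pm\mu$. By \eqref{BS}, $\|\rho G\rho\|\lesssim\la\lambda\ra^{-1/2}$ for large $|\lambda|$.

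{\it Step 1. Real points $\lambda_0\ne\pm\mu$.} The compact operator $\rho G_0\rho$ continues holomorphically from the upper half-plane to a neighbourhood of $\lambda_0$. By the analytic Fredholm theorem, $\rho G\rho$ continues meromorphically, with a principal part of finite rank. By \eqref{calc} and the spectral theorem, the principal part of $\rho\Pi G\rho$ is $(\lambda_0-\lambda)^{-1}\rho\mathbf 1_{\{\lambda_0\}}(H)\sigma_3\rho$. So the eigenvalues other than $\pm\mu$ are isolated and have finite multiplicity. By the bound for large $|\lambda|$, they form a bounded set.

{\it Step 2. The thresholds.} By symmetry it is enough to consider $\lambda=\mu+k^2$, with $k$ small and $0<\arg k<\pi/2$. The kernel $\Gamma_k$ of $(-\Delta-k^2)^{-1}$ is
\[
\frac{i}{2k}e^{ik|x|},\qquad\frac i4H^{(1)}_0(k|x|),\qquad\frac{e^{ik|x|}}{4\pi|x|}
\]
for $N=1,2,3$ respectively. Hence, with $\ell=k\log k$,
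\[
\rho G_0\rho=k^{-1}(c'+c''\ell)P+\mathcal K(k,\ell),
\]
where $P$ has rank one and $\mathcal K$ is compact and holomorphic in two variables near $(0,0)$. Approximate $\mathcal K(0,0)\cV_1$ by an operator of finite rank. A Neumann series and Cramer's rule in \eqref{BS} then show that $\rho G\rho$ is the quotient of an operator-valued function by a scalar function, both nonzero and holomorphic in $(k,\ell)$ near $(0,0)$.

Consider a nonzero convergent series $\sum c_{jl}k^j\ell^l$ at $\ell=k\log k$. As $k\to0$, it is dominated by the nonzero term with the smallest $j+l$ and, among those, the largest $l$. Consequently $\|\rho G\rho\|\simeq|k|^{j_1}|\log|k||^{j_2}$ for some integers $j_1,j_2$, uniformly in $\arg k$. On the ray $\arg k=\pi/4$ we have $\Im\lambda=|k|^2$, and \eqref{calc} bounds this norm by $C|k|^{-2}$. Therefore
\begin{equation}\label{thr}
\|\rho G(\mu+k^2)\rho\|\lesssim|k|^{-2}
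\end{equation}
in the whole sector. By Step 1, eigenvalues cannot accumulate at $\pm\mu$. So there are finitely many.

{\it Step 3. Eigenfunctions.} Each component $\xi$ of an eigenfunction with eigenvalue different from $\pm\mu$ satisfies $(|\zeta|^2-z)\hat\xi(\zeta)=\hat g(\zeta)$. Here $z\ne0$ is real and $g$ lies in an exponentially weighted $L^2$ space. If $z>0$, then $\hat\xi\in L^2$ forces the analytic function $\hat g$ to vanish on the sphere $|\zeta|^2=z$, so that $\hat\xi$ is analytic near the sphere. For either sign of $z$, $\hat\xi$ extends holomorphically to a thin tube around $\R^N$, with uniform $L^2$ bounds. The Paley--Wiener theorem gives the stated decay.

For small $\delta$, it follows that $\|\rho P_cu\|\lesssim\|\rho u\|$. By Step 1, $\rho P_cG\rho$ is bounded away from $\pm\mu$. Now \eqref{res} follows there from
\[
\rho P_cG=\rho P_cG_0+(\rho P_cG\rho)\cV_1\rho G_0 .
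\]

{\it Step 4. The estimate near $\mu$.} Here $(1-P_c)G$ is bounded on $L^2$, and $G$ equals its transpose. By duality, it suffices to show $\|u\|_{\cB^*}\lesssim|k|^{-2}$ for $u=G\rho\cF$ with $\|\cF\|\le1$. Write $u=G_0g$ with $g=\rho\cF+\cV u$. By \eqref{thr},
\[
\|\rho^{-1}g\|+\|u_2\|_{H^2}\lesssim\|\rho u\|+\|\cF\|\lesssim|k|^{-2}.
\]
It remains to estimate $u_1=\Gamma_k*g_1$. For $N=3$, the translates of $\Gamma_k$ are bounded in $\cB^*$, so $\|u_1\|_{\cB^*}\lesssim\|g_1\|_{L^1}$.

For $N=1$, we have $|u_1(x)-e^{ik|x|}u_1(0)|\le\int|y||g_1(y)|dy$. Together with \eqref{ell}, this gives
\begin{equation}\label{sup}
\|u\|_{\cB^*}\lesssim\|u\|_{L^\infty}\lesssim\|\rho u\|+\|\cF\| .
\end{equation}

Let $N=2$. If $\Re\lambda\le\mu$, then $\lambda$ is at distance $|k|^2$ from the spectrum, and \eqref{calc} applies. So let $\arg k\le\pi/4$. The Hankel function satisfies
\[
|\Gamma_k|\lesssim|kx|^{-1/2},\qquad|\nabla\Gamma_k|\lesssim|x|^{-1}+|x|^{-1/2},\qquad\Im\Gamma_k=\frac14-\frac{\arg k}{2\pi}+O(|kx|).
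\]
The first two bounds give $\|\Gamma_k\|_{\cB^*}\lesssim|k|^{-1/2}$ and $\|\Gamma_k(\cdot-y)-\Gamma_k\|_{\cB^*}\lesssim\la y\ra^2$. Hence
\[
\|u_1\|_{\cB^*}\lesssim|k|^{-1/2}\Big|\int g_1\Big|+|k|^{-2}.
\]
Since $\cV$ is symmetric, $\Im(u,g)=\Im(u,\rho\cF)=O(|k|^{-2})$. Also $|\Im\int u_2\bar g_2|=\Im\lambda\,\|u_2\|^2\lesssim|k|^{-2}$. Therefore
\[
|k|^{-2}\gtrsim\Im\int u_1\bar g_1=\iint\Im\Gamma_k(x-y)\,g_1(y)\bar g_1(x)\ge\frac18\Big|\int g_1\Big|^2-C|k|^{-3}.
\]
So $|\int g_1|\lesssim|k|^{-3/2}$, which completes the proof of \eqref{res}.

Finally assume (A5). We claim that $\|\rho u\|\lesssim\|\cF\|$ near $\mu$. Otherwise there are sequences with $\lambda\to\mu$, $\|\cF\|\to0$ and $\|\rho u\|=1$. By \eqref{sup} and local elliptic regularity, a subsequence converges to a bounded solution of $Hu=\mu u$ with $\|\rho u\|=1$. This contradicts (A5). The last assertion now follows from \eqref{sup}.
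\end{proof}

\subsection{A conserved quadratic form equivalent to the mass}

Call an operator $K$ {\it localized} if $e^{\delta'\la x\ra}Ke^{\delta'\la x\ra}$ is bounded on $L^2$ for some $\delta'>0$. The operators $\Pi_0$, $H\Pi_0$, $P_p$ and $HP_p$ are localized. Define
\[
\cJ=-i\sgn(H),\qquad S=\mu|H|^{-1}P_c+P_p,\qquad\tS=\tfrac12(1-J\cJ)SP_c,
\]
\[
Q=\Pi-S=(1-\mu|H|^{-1})P_c,\qquad B=\cL S .
\]
These operators preserve vectors of the form $(w,\bar w)$, so they act on complex functions $w$ as real-linear operators. The function of $H$ defining $Q$ vanishes at the eigenvalues and at the thresholds, which are the places where local decay can fail.

\begin{lemma}\label{l:ops}
\begin{itemize}
\item[(i)] The operators $K:=\cJ-J$, $K_1:=B-\mu$, $H^{-1}\Pi-H_0^{-1}$ and $S-\tS$ are localized.
\item[(ii)] $S$ and $\tS$ are bounded from $L^2$ to $H^2\subset L^\infty$.
\item[(iii)] $B$ is symmetric and vanishes on $\cT$. For $w\in H^1$ we have $\la Bw,w\ra\simeq\|\Pi w\|^2$ and $\la Bw,J\cL w\ra=0$.
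\item[(iv)] $SJ\cL=JB$ and $\tS J\cL=\mu J\tS+\mu(J+\frac12K)Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $R_0=(H_0-\lambda)^{-1}$ and $W=\sigma_3\cV$. Off the spectrum,
\[
(H-\lambda)^{-1}-R_0=R_0WR_0+R_0W(H-\lambda)^{-1}WR_0 .
\]
For $|\Re\lambda|\le\mu/2$ and small $\delta'$, the kernel of $R_0$ shows that it has norm $O(\la\lambda\ra^{-1})$ on $e^{\pm\delta'\la x\ra}L^2$. Thus the right side is localized, with norm $O(\tau^{-2})$ at $\lambda=\pm i\tau$, $\tau\ge1$. The function
\[
A(\lambda):=(H-\lambda)^{-1}\Pi-R_0=(H-\lambda)^{-1}-R_0+\lambda^{-1}\Pi_0+\lambda^{-2}H\Pi_0
\]
is holomorphic near $[-i,i]$. Cauchy's formula on a thin contour around this segment shows that it is uniformly localized on the segment. This covers $A(0)=H^{-1}\Pi-H_0^{-1}$. It also shows that
\[
\sgn(H)-\sigma_3=\frac1\pi\int_0^\infty\big(A(i\tau)+A(-i\tau)\big)d\tau
\]
is localized, since the terms $\lambda^{-1}\Pi_0$ cancel. The other claims follow from $B=\sigma_3(\mu\sgn(H)P_c+HP_p)$ and $S-\tS=P_p+\frac12JKSP_c$, where $S=\mu H^{-1}\sgn(H)P_c+P_p$.

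(ii) The operator $\cL S$ is bounded on $L^2$, and $S$ commutes with $\cJ$.

(iii) On $X$, the operator $S$ is nonnegative and $SJ\cL$ is skew-adjoint. So $B$ is symmetric and nonnegative, and $\la Bw,J\cL w\ra=0$. Next, $HS=m(H)$ with $|m|$ bounded above and below. By \eqref{calc},
\[
\|\Pi w\|^2\simeq\|Bw\|^2\le\|B\|\la Bw,w\ra\lesssim\|\Pi w\|^2 .
\]

(iv) The first identity holds because $S$ commutes with $J\cL$. For the second, use $SJ\cL P_c=\mu\cJ P_c$ and $\cJ^2P_c=-P_c$. They give $\tS J\cL=\frac\mu2(J+\cJ)P_c$. On the other hand, $J\tS=\frac12(J+\cJ)SP_c$.
\end{proof}

We take $\delta$ so small that $\rho^{-4}K'\rho^{-4}$ is bounded for each localized operator $K'$ above, and $H_0^{-1}$ is bounded on $\rho^jL^2$ for $|j|\le4$. Then $H^{-1}\Pi$, $\cJ$, $S$, $Q$ and $B$ are bounded on these spaces. By \eqref{ell}, also $\|\rho Qw\|_{H^1}\lesssim\|\rho w\|_{H^1}$. We may further assume that the finitely many exponentially decaying profiles used below are $O(\rho^4)$.

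\subsection{Local decay}

\begin{proposition}\label{p:lin}
Let $z\in C([0,T],H^1)$ solve $\partial_tz=J\cL z+\cF$ with $z(0)=0$. Then, uniformly in $T$,
\[
\|\rho Qz\|_{L^2([0,T],H^1)}\lesssim\|\cF\|_*:=\sum_{j\ge0}2^{j/2}\|\cF\|_{L^2([0,T]\times D_j)} .
\]
Under (A5), the same holds with $\Pi$ in place of $Q$.
\end{proposition}

\begin{proof}
We first show that $\|\rho Q(H-\lambda)^{-1}\|_{\cB\to L^2}\lesssim\la\lambda\ra^{-1/2}$ for $0<\Im\lambda\le1$. Away from $\pm\mu$ this follows from \eqref{res}. With $P_\pm=\frac12(1\pm\sgn H)P_c$, we have
\[
Q(H-\lambda)^{-1}=H^{-1}P_+\big[1+(\lambda-\mu)(H-\lambda)^{-1}P_c\big]+QP_-(H-\lambda)^{-1}.
\]
Near $\mu$, the first term is bounded by \eqref{res} and the second by \eqref{calc}. The point $-\mu$ is symmetric. By \eqref{ell}, $\rho Q(H-\lambda)^{-1}$ is therefore uniformly bounded from $\cB$ to $H^1$. Under (A5), so is $\rho\Pi(H-\lambda)^{-1}$.

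Extend $\cF$ by zero and $z$ by the linear flow for $t>T$. The Fourier--Laplace transforms in time satisfy $\hat z=-i(H-\lambda)^{-1}\hat\cF$. Apply Plancherel's theorem on a line $\Im\lambda=\tau>0$ to the contribution of each $\mathbf 1_{D_j}\cF$. Then sum over $j$ and let $\tau\to0$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\subsection{Reparametrized equations of motion}

The constants in Section \ref{s:lin} need not be uniform in the frequency, so we first rescale $\mu_1$ to $\mu=\mu_0$. Let $\kappa^2=\mu/\mu_1=1+O(\e_0)$, and replace $\psi$ by $\psi(\kappa^2t,\kappa x)$. The potential becomes $\kappa^2V(\kappa^2t,\kappa\,\cdot)$, which we call $V$ again. The nonlinearity and the soliton $\eta_{\mu_1}$ become
\[
\tf=\kappa^2f,\qquad\phi=\eta_{\mu_1}(\kappa\,\cdot),\qquad(-\Delta+\mu)\phi=\tf(\phi),
\]
and $\mu_1$ is replaced by $\mu$ in \eqref{alpha}. This affects Theorem \ref{th:main} only through its constants. We have $\|\psi(t)\|=\|\phi\|$ and
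\begin{equation}\label{phi}
|\phi-\eta|+|\nabla\phi-\nabla\eta|+|D\tf(\phi)-\cV|\lesssim\e_0\rho^4 .
\end{equation}

We write $\psi=T_{av\gamma}u$ with $u=\phi+w$, and we impose
\begin{equation}\label{orth}
\la w,x_j\eta\ra=\la w,i\partial_j\eta\ra=\la w,i\partial_\mu\eta\ra=0,\qquad j=1,\dots,N.
\end{equation}
The matrix of pairings of $\partial_j\eta,ix_j\eta,i\eta$ with these test functions is diagonal and invertible. As in \cite{FGJS,AS}, the implicit function theorem gives locally unique $C^1$ parameters with $\|w(0)\|_{H^1}\lesssim\e_0$. They continue as long as $\|w\|_{H^1}$ stays below a small fixed constant. Substitution in \eqref{NLS} gives
\begin{equation}\label{weq}
\partial_tw=J\cL w-J\cN(w)+Z,\qquad Z=JUu+\alpha_1\cdot\nabla u,
\end{equation}
where
\begin{gather*}
\cN(w)=\tf(\phi+w)-\tf(\phi)-\cV w,\qquad U=\cR_V+\alpha_2\cdot x+\alpha_3,\\
\cR_V=V_h(t,a+x)-V_h(t,a)-\nabla V_h(t,a)\cdot x .
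\end{gather*}
By (A2), $|\nabla^j\cR_V|\lesssim h^2|x|^{2-j}$ for $j\le2$, and $|\nabla\cR_V|\lesssim h$.

We split $\cN=\tf+\cN_\ell$. Then
\[
D\cN_\ell(z)=D\tf(\phi)-\cV+\int_0^1\big(D^2\tf(\phi+\tau z)-D^2\tf(\tau z)\big)z\,d\tau .
\]
By (A1), \eqref{phi} and $\phi^\theta\lesssim\rho^4$,
\begin{equation}\label{Nb}
|D\cN_\ell(z)|\lesssim\rho^4(\e_0+|z|+|z|^{p-1}),\qquad|D\tf(z)|\lesssim|z|+|z|^{p-1}.
\end{equation}
We put $F(z)=\int_0^{|z|}\tf(s)ds$. Note that $H^1\subset L^{2p}$, so the nonlinear terms belong to $L^2$. The differential identities below are justified for $H^1$ solutions by the usual cutoff and regularization; see \cite[Appendix]{AS}.

\medskip
{\it The bootstrap hypothesis.} Fix $T\in[h^{-1},ch^{-\beta-1/4}]$, and set
\[
n=hT,\qquad\e=C_*(\e_0+h^\beta n),\qquad E=2\Lambda n\e,\qquad R=h^{-1/3}.
\]
We suppose that on an interval $[0,T_1]\subset[0,T]$,
\begin{equation}\label{boot}
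\|w(t)\|\le\e,\qquad\|w(t)\|_{H^1}\le\Lambda(1+ht)\e\le E .
\end{equation}
The constants are chosen in the following order: $\Lambda$ large, $C_*$ large, $c$ small, $h_0$ small. In this section, implicit constants may depend on $\Lambda$, but not on $C_*,c,h,T,T_1$. We have
\begin{equation}\label{sizes}
\max(\e_0,h^{3/2})\le\e\le2C_*h^{3/4},\qquad n\le ch^{3/4-\beta},\qquad E\le4\Lambda C_*c\,h^{3/2-\beta}.
\end{equation}
In particular, $E$ is as small as we wish. In case (i), also $E^2\le h$ and $E^3\le\e^2$.

It follows that $\int|w|^p\lesssim\e^2$, and that on every unit cube $\square$,
\begin{align}
\int_\square\big(|w|^3+|w|^{p+1}\big)&\lesssim\e\int_\square\big(|\nabla w|^2+|w|^2\big),\label{cube1}\\
\int_\square\big(|w|^4+|w|^{2p}\big)&\lesssim\int_\square\big(h|\nabla w|^2+\e^2|w|^2\big).\label{cube2}
\end{align}
Indeed, \eqref{cube1} follows from the Cauchy--Schwarz and Sobolev inequalities. In case (i), the other two bounds follow from Sobolev's inequality with $E^3\le\e^2$ and $E^2\le h$. In case (ii), $N=1$, and we use $\|w\|_{L^\infty}\le1$, $\int_\square|w|^4\le\e^2\|w\|^2_{L^\infty(\square)}$ and $\e^2\le h$.

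\begin{proposition}\label{p:mod}
Under \eqref{boot}, $\|\Pi_0w\|_{H^1}\lesssim\e^2$ and $|\alpha|\lesssim h^2+\e^2$.
\end{proposition}

\begin{proof}
Conservation of mass gives $2\la w,\phi\ra=-\|w\|^2$. So $\la w,\eta\ra=O(\e^2)$ by \eqref{phi}. By \eqref{orth}, $\Pi_0w=\la w,\eta\ra\la\partial_\mu\eta,\eta\ra^{-1}\partial_\mu\eta$. This proves the first claim.

Now pair \eqref{weq} with the test functions in \eqref{orth}. The terms $\partial_tw$ and $J\cL\Pi w$ contribute zero. The terms $J\cL\Pi_0w$ and $J\cN(w)$ contribute $O(\e^2)$, and $J\cR_Vu$ contributes $O(h^2)$. What remains is a fixed invertible matrix applied to $\alpha$, plus $O(\e|\alpha|)$.
\end{proof}

For small $h$ we therefore have $|\alpha|=o(h)$ and $|\alpha|\e_0\le h^2$. Moreover, $|\nabla U|\le Ch$ with $C$ depending only on $M$.

\subsection{Control of the fluctuation}

Throughout this subsection we assume \eqref{boot}.

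\subsubsection{The energy}

\begin{lemma}\label{l:en}
There is a constant $C_0$, independent of $\Lambda$ and $C_*$, such that
\[
\|w(t)\|_{H^1}^2\le C_0(1+\Lambda)(1+ht)^2\e^2+C_0h^2\int_0^t\|\rho w\| .
\]
\end{lemma}

\begin{proof}
Let $\cE(u)=\frac12\|\nabla u\|^2+\frac\mu2\|u\|^2-\int F(u)$. Since $\partial_tu=J\cE'(u)+Z$,
\[
\partial_t\cE(u)=-\int\nabla U\cdot\Im(\bar u\nabla u)=\int(\phi\Delta U+2\nabla U\cdot\nabla\phi)\Im w-\int\nabla U\cdot\Im(\bar w\nabla w).
\]
The last integral is at most $Ch\Lambda(1+ht)\e^2$ in absolute value. In the preceding one, $\cR_V$ contributes $O(h^2\|\rho w\|)$. By \eqref{orth} and \eqref{phi}, $\alpha_2$ contributes $O(|\alpha|\e_0\e)=O(h\e^2)$. Since $\cE'(\phi)=0$ and $E$ is small,
\[
\tfrac14\|w\|_{H^1}^2-C\|w\|^2\le\cE(u)-\cE(\phi)\le C\|w\|_{H^1}^2 .
\]
Integration in time gives the claim, because $\|w(0)\|_{H^1}\le C\e_0\le C\e$.
\end{proof}

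\subsubsection{A virial estimate}

With $d(s)=1+(s/R)^{1/2}$, let $b(x)=b_0(\la x\ra)$, where $b_0'(s)=s^3d(s)^{-6}$. Then $b_0''(s)=3s^2d(s)^{-7}$. Write $d=d(\la x\ra)$ and $\omega=\la x\ra^2d^{-7}$. Using $s/d(s)^2\le\min(s,R)$ and $|b_0^{(j)}(s)|\lesssim s^{4-j}$ for $1\le j\le4$, we find, uniformly in $R$,
\begin{equation}\label{weight}
\omega\le\nabla^2b\le3d\omega,\qquad d^3\omega\le R^2,\qquad|\nabla b|\le\min(\la x\ra,R)^3,\qquad|\Delta^2b|\lesssim1 .
\end{equation}
Moreover, $\omega\gtrsim\rho^2$ everywhere, and $\omega\gtrsim\la x\ra^2$ for $|x|\le2R$. Put $\cD(t)=\int\omega|\nabla w|^2$. Then $\|\rho w\|_{H^1}^2\lesssim\cD+\e^2$.

\begin{lemma}\label{l:vir}
$\displaystyle\int_0^{T_1}\big(\cD+\|\rho w\|_{H^1}^2\big)dt\lesssim T\e^2$.
\end{lemma}

\begin{proof}
Write \eqref{weq} as
\[
i\partial_tw=(-\Delta+\mu+U)w-\tf(w)+i\alpha_1\cdot\nabla w+\cF_0,
\]
where $\cF_0=-\cV w-\cN_\ell(w)+U\phi+i\alpha_1\cdot\nabla\phi$. Thus $|\cF_0|\lesssim\rho^3(\e+|w|+|w|^p)$. The virial identity is
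\begin{align*}
\partial_t\int\nabla b\cdot\Im(\bar w\nabla w)={}&2\int\nabla^2b(\nabla w,\nabla\bar w)-\int\big(\tfrac12\Delta^2b+\nabla b\cdot\nabla U\big)|w|^2\\
&-\int\nabla^2b\big(\alpha_1,\Im(\bar w\nabla w)\big)+\int\Delta b\,\big(2F(w)-\bar w\tf(w)\big)\\
&+\la\cF_0,2\nabla b\cdot\nabla w+w\Delta b\ra .
\end{align*}
The first term on the right is at least $2\cD$. The second is $O(\e^2)$, because $R^3h=1$. The third is $O(|\alpha|R^2n\e^2)=O(\e^2)$, because $|\alpha|R^2n\lesssim C_*^2h^{1/12}$.

The weight $d\omega$ varies by a bounded factor on unit cubes. So by \eqref{cube1}, the fourth term is bounded by $C\int\e d\omega(|\nabla w|^2+|w|^2)$. For any $\tau>0$, \eqref{weight} and $\e R^2\le1$ give
\[
\e d\omega\le1,\qquad\e d\omega\le\tau\omega+\tau^{-2}\e^3d^3\omega\le\tau\omega+\tau^{-2}\e^2 .
\]
With $\tau$ small and fixed, the fourth term is at most $\frac12\cD+C\e^2$ in absolute value. The fifth is bounded by
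\[
C(\e+E\|\rho w\|_{H^1})\|\rho w\|_{H^1}\le\tfrac12\cD+C\e^2 .
\]
We now integrate over $[0,T_1]$. The boundary terms are $O(R^3\e E)=O(T\e^2)$.
\end{proof}

It matters that we integrate over the whole interval at once. The large norm $E$ then enters only once, and not once for each interval of length $1/h$.

\subsubsection{Local decay of the radiation}

Let $r=w-Sw=Qw+\Pi_0w$. For $r$, the bound of Lemma \ref{l:vir} improves by a factor $h$.

\begin{lemma}\label{l:dec}
If $T_1\ge R$, then $\displaystyle\int_R^{T_1}\|\rho r\|_{H^1}^2dt\lesssim hT\e^2$. Under (A5), the same holds for $w$ in place of $r$.
\end{lemma}

\begin{proof}
Let $\chi_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi=(1-\chi_0(2t/R))\chi_0(|x|/R)$ and $z=\chi w$. Then $z(0)=0$ and $\partial_tz=J\cL z+\cF$, where
\[
\cF=w\partial_t\chi+J(2\nabla\chi\cdot\nabla w+w\Delta\chi)+\chi\big(Z-J\cN(w)\big).
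\]
We claim that $\|\cF\|_*^2\lesssim hT\e^2$. For a function $g$ supported in $|x|\le2R$, we have $\|g\|_*^2\lesssim R\iint|g|^2$. On this set, $|U|\lesssim hR=R^{-2}$. Hence
\[
\|w\partial_t\chi\|_*^2\lesssim\e^2,\qquad\|\nabla\chi\cdot\nabla w\|_*^2\lesssim R^{-3}\int\cD,\qquad\|w\Delta\chi\|_*^2+\|\chi Uw\|_*^2\lesssim R^{-3}T\e^2 .
\]
For the other terms we use $\|g\|_*^2\lesssim\iint\la x\ra^{4/3}|g|^2$. The term $\chi\alpha_1\cdot\nabla w$ contributes $O(h^2\int\cD)$. The terms of $Z$ containing $\phi$ contribute $O(T(h^2+\e^2)^2)$. Finally, \eqref{Nb} and \eqref{cube2} give
\[
\|\chi\cN(w)\|_*^2\lesssim T\e^4+h\int\cD+R^{4/3}T\e^4 .
\]
The claim follows from Lemma \ref{l:vir}, since $hT\ge1$, $h^3\le\e^2$ and $R^{4/3}\e^2\le4C_*^2h^{19/18}\le h$.

Now apply Proposition \ref{p:lin}. For $t\ge R$, we have $\|\rho(w-z)\|_{H^1}\lesssim e^{-\delta R}$ and $\|\Pi_0w\|_{H^1}\lesssim\e^2$. Both are $O(h^{1/2}\e)$, which proves the lemma.
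\end{proof}

\subsubsection{The Lyapunov functional}

Under (A5), the quadratic form $\la Bw,w\ra$ is enough. In general, the part $Sw$ of the fluctuation need not decay, and we must cancel the cubic terms which involve only this part. We define
\[
\Phi(w)=\tfrac12\la Bw,w\ra-\cW(w),\qquad\cW(w)=\mathcal G(Sw)-\int F(\tS w),
\]
where
\[
\mathcal G(z)=\int\big(F(\phi+z)-F(\phi)-\tf(\phi)\Re z\big)-\tfrac12\la\cV z,z\ra,\qquad\mathcal G'=\cN .
\]
The term with $\tS$ removes the contribution of the region far from the soliton. By Lemma \ref{l:ops}(ii), $Sw$ and $\tS w$ are $O(\e)$ in $L^2\cap L^\infty$. So $|\cW(w)|\lesssim\e^3$.

\begin{proposition}\label{p:lyap}
With $y=\e+\|\rho w\|_{H^1}$,
\begin{align}
|\partial_t\la Bw,w\ra|&\lesssim h^2\|\rho w\|+\e\|\rho w\|_{H^1}^2,\label{dB}\\
|\partial_t\Phi(w)|&\lesssim h^2\e+(h^2+\e^2)y^2+\e y\|\rho r\|_{H^1}.\label{dPhi}
\end{align}
\end{proposition}

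\begin{proof}
{\it Step 1. The quadratic part.} By \eqref{weq} and Lemma \ref{l:ops}(iii),
\[
\tfrac12\partial_t\la Bw,w\ra=\la JBw,\cN(w)\ra+\la Bw,Z\ra .
\]
Recall that $B=\mu+K_1$, and note that $\la w,JUw+\alpha_1\cdot\nabla w\ra=0$. So the terms of $Z$ containing $w$ are paired only with the localized function $K_1w$. The terms containing $\phi$ are $J\cR_V\phi$, an element of $\cT$, and a remainder $O(|\alpha|\e_0\rho^3)$. Since $B$ vanishes on $\cT$, we get
\begin{equation}\label{BZ}
|\la Bw,Z\ra|\lesssim h^2\|\rho w\|+(h^2+\e^2)\|\rho w\|_{H^1}^2 .
\end{equation}
Gauge invariance gives $\la\tf(z),Jz\ra=0$ for every $z\in H^1$. Hence
\[
\la JBw,\cN(w)\ra=\la JBw,\cN_\ell(w)\ra+\la JK_1w,\tf(w)\ra=O(\e\|\rho w\|_{H^1}^2),
\]
by \eqref{Nb} and Sobolev's inequality. This proves \eqref{dB}.

{\it Step 2. The correction.} The derivative of $\cW$ can be written as
\[
\la\cW'(w),\xi\ra=\la\cN_\ell(Sw)+\tf(Sw)-\tf(\tS w),S\xi\ra+\la\tf(\tS w),(S-\tS)\xi\ra .
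\]
Since $S-\tS$ is localized,
\begin{equation}\label{ff}
\|\rho^{-2}\cN_\ell(Sw)\|+\|\rho^{-2}(\tf(Sw)-\tf(\tS w))\|+\|\tf(Sw)\|+\|\tf(\tS w)\|\lesssim\e^2 .
\end{equation}
Thus $|\la\cW'(w),\xi\ra|\lesssim\e^2\|\rho^2\xi\|$. For $\xi=Z-J\cN(w)$, this is $O(\e^2(h^2+y^2))$.

{\it Step 3. The cubic terms.} In view of \eqref{BZ}, Step 2 and $SJ\cL=JB$, it remains to estimate
\[
\mathcal C:=\la JBw,\cN(w)\ra-\la\cW'(w),J\cL w\ra=\la\cN(w)-\cN(Sw),JBw\ra+\la\tf(\tS w),\tS J\cL w\ra .
\]
Gauge invariance gives $\la\tf(w)-\tf(Sw),Jw\ra=-\la\tf(Sw),Jr\ra$ and $\la\tf(\tS w),J\tS w\ra=0$. Using the second identity in Lemma \ref{l:ops}(iv), we obtain
\begin{align*}
\mathcal C={}&\la\cN_\ell(w)-\cN_\ell(Sw),JBw\ra+\la\tf(w)-\tf(Sw),JK_1w\ra\\
&+\mu\la\tf(\tS w)-\tf(Sw),JQw\ra+\tfrac\mu2\la\tf(\tS w),KQw\ra-\mu\la\tf(Sw),J\Pi_0w\ra .
\end{align*}
By \eqref{Nb}, the first line is bounded by
\[
C\e\,\|\rho^2(\e+|w|+|w|^{p-1})r\|\lesssim\e y\|\rho r\|_{H^1}.
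\]
By \eqref{ff} and Proposition \ref{p:mod}, the second line is $O(\e^2\|\rho r\|+\e^4)$. This proves \eqref{dPhi}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We improve both bounds in \eqref{boot}. For $t\le R$ we simply use $\|w\|_{H^1}+\|r\|_{H^1}\lesssim\e$. By Lemma \ref{l:ops}(iii) and Proposition \ref{p:mod}, $\|w\|^2\lesssim\la Bw,w\ra+\e^4$.

In case (i), we integrate \eqref{dPhi}. Lemmas \ref{l:vir} and \ref{l:dec} and the Cauchy--Schwarz inequality give
\[
\|w(t)\|^2\lesssim\e_0^2+h^2T\e+(h^2+\e^2)T\e^2+R\e^3+h^{1/2}T\e^3 .
\]
Here $h^2T\le\e/C_*$ and $h^{1/2}T\e\le2cC_*$. The factors $(h^2+\e^2)T$ and $R\e$ tend to zero with $h$.

In case (ii), Lemma \ref{l:dec} and $R\le h^{1/2}T$ give $\int_0^{T_1}\|\rho w\|\lesssim h^{1/2}T\e$. Integrating \eqref{dB}, we obtain
\[
\|w(t)\|^2\lesssim\e_0^2+h^{5/2}T\e+R\e^3+hT\e^3 .
\]
Here $h^{5/2}T\le\e/C_*$ and $hT\e\le2cC_*$.

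In both cases, then,
\[
\|w(t)\|^2+h^2\int_0^{T_1}\|\rho w\|\le C(\Lambda)\big(C_*^{-1}+cC_*+o(1)\big)\e^2\qquad(h\to0).
\]
Choose $\Lambda$ with $C_0(2+\Lambda)\le\Lambda^2/4$. Then choose $C_*$, $c$ and $h_0$, in this order, so that the right side is at most $\e^2/4$ and the earlier smallness conditions hold. By Lemma \ref{l:en}, both bounds in \eqref{boot} now hold with an extra factor $\frac12$. They hold strictly at $t=0$ if $C_*$ is large. By continuity, the solution, its decomposition and \eqref{boot} extend to $[0,T]$.

The decomposition does not depend on $T$. Taking $T=\max(t,1/h)$ gives the bounds on $w(t)$, and Proposition \ref{p:mod} gives the bound on $\alpha(t)$. \qed

\section{Resonant pumping of radiation}\label{s:sharp}

We now prove Theorem \ref{th:sharp}. The potential steers a symmetric pair of wave packets back and forth through the soliton. At each passage, it squeezes the soliton in phase with the packets. At the end, it accelerates them. We use the packets only as a test function for $w$.

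\subsection{Preliminaries}

All potentials below are even in space, vanish at the origin, and satisfy (A2) and $|V|\le M$. The constant $M$ is fixed by the construction and does not depend on $h$ or $T$. We take $c$ from Theorem \ref{th:main}(ii). Implicit constants may now depend on all the constants of Section \ref{s:proof}.

Since $\psi_0=\eta$, we have $\e_0=0$ and $\phi=\eta$. The solution is even, so $a=v=0$ by uniqueness of the decomposition. Thus
\[
\partial_tw=J\big((\cL+U)w+U\eta-\cN(w)\big),\qquad U=V_h+\alpha_3 .
\]
By Section \ref{s:proof}, for $t\le T\le ch^{-7/4}$,
\begin{equation}\label{apri}
\|w\|\lesssim h^{3/4},\qquad|\alpha_3|\lesssim h^{3/2},\qquad\|w(1/h)\|\lesssim h^{3/2},\qquad\int_{1/h}^T\|\rho w\|_{H^1}^2\lesssim h^{5/2}T .
\end{equation}
As $V$ and $w$ are bounded, $\|(i\partial_t+\partial_x^2)w\|\lesssim h^{3/4}$. The $L^{12}_tL^3_x$ Strichartz estimate on unit time intervals gives $\int_0^T\|w\|_{L^3}^3\lesssim h^{9/4}T$. Since $f$ is odd and $\theta=1$, we have $|f(w)|\lesssim|w|^3$. Hence
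\begin{equation}\label{NL1}
\int_{1/h}^T\|\cN(w)\|_{L^1}\lesssim h^{9/4}T .
\end{equation}

\begin{lemma}\label{l:xi}
For some $k>0$ and $\lambda=\mu+k^2$, there is a real even solution $\xi=(\xi_1,\xi_2)$ of $H\xi=\lambda\xi$ with the following properties. For some $\vartheta_0$, the functions $\xi_1-2\cos(k|x|+\vartheta_0)$ and $\xi_2$ decay exponentially at infinity, together with two derivatives. Moreover,
\[
\int\eta(\xi_1+\xi_2)=0,\qquad\int x^2\eta(\xi_1+\xi_2)>0 .
\]
\end{lemma}

\begin{proof}
Let $g=(x^2\eta,x^2\eta)$. Since $ix^2\eta\notin\cT$, the vector $\Pi\sigma_3g\in X$ is nonzero. By (A5), its spectral measure $\nu$ is carried by $\{|s|>\mu\}$. Up to a real rational function of $\lambda$ with a pole at $0$, we have
\[
(G(\lambda)g,g)=\int\frac{d\nu(s)}{s(s-\lambda)} .
\]
By Step 1 of Lemma \ref{l:res}, the left side has continuous boundary values for $|\lambda|>\mu$. So $\Im(G(\lambda+i0)g,g)\ne0$ for some such $\lambda$. By symmetry we may take $\lambda>\mu$.

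The componentwise imaginary part $\xi$ of $G(\lambda+i0)g$ is a bounded, real, even solution of $H\xi=\lambda\xi$, with $(\xi,g)\ne0$. As $\cV\xi$ decays exponentially, so does $\xi_2$, and $\xi_1$ is exponentially close to a multiple of $\cos(k|x|+\vartheta_0)$. This multiple is nonzero by (A5). We normalize $\xi$ and choose its sign. Finally, pairing $\cL\xi=\lambda\sigma_3\xi$ with $(\eta,-\eta)\in\ker\cL$ gives $\int\eta(\xi_1+\xi_2)=0$.
\end{proof}

\subsection{The potential and the test function}

Let $n=hT\ge n_0$. Fix a smooth periodic function $Y(s)$ with $Y(1)=-3$ and $Y'(1)=2k$, such that $|Y'|=2k$ wherever $|Y|\le3$. A {\it crossing} is a maximal interval of times $t\ge1/h$ on which $|Y(ht)|\le3$. It has length $3/(kh)$.

Let $s_*/h$ be the end of the last crossing which ends before $T/2$. We modify $Y$ for $s\ge s_*$ so that it accelerates away from the origin. We take $|Y''|=1$ on $[s_*+1,n]$ and $Y''=0$ for $s\ge n+1$, with derivatives of order at least two bounded independently of $n$. There are then $\gtrsim n$ crossings, and
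\[
|Y'|\lesssim n,\qquad|Y'(n)|\ge n/2,\qquad|Y(n)|\ge3 .
\]
Below, $Y$ and its derivatives are evaluated at $s=ht$. Fix a real, even, nonzero $\zeta\in C_c^\infty(-1,1)$. We define the potential for $t\ge1/h$, together with a test function
\[
e(t,x)=\Xi(t,x)+\Xi(t,-x),\qquad1/h\le t\le T .
\]

{\it Outside the crossings.} Let $\chi_1\in C_c^\infty(-2,2)$ satisfy $\chi_1(y)=y$ on $[-1,1]$. Set
\begin{gather*}
V(t,y)=-\tfrac12Y''\big(\chi_1(y-Y)+\chi_1(-y-Y)\big),\\
\Xi=\zeta(hx-Y)\,e^{i(\frac12Y'(x-Y/h)+\tilde\vartheta)},\qquad\partial_t\tilde\vartheta=\tfrac14Y'^2-\mu-\alpha_3 .
\end{gather*}
Replacing $Y$ by $-Y$ does not change $e$.

{\it During a crossing.} Suppose that it starts at $t_j$ and that $Y'=2k$; otherwise replace $Y$ by $-Y$. Let $\Theta(x)=kx+\vartheta_0\tanh x$ and
\[
\Psi(t,x)=e^{i\vartheta}\big(e^{i\Theta}+\tfrac12(\xi_1-2\cos\Theta)\big)+\tfrac12e^{-i\vartheta}\xi_2,\qquad\partial_t\vartheta=-\lambda-\alpha_3 .
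\]
Let $q\in C_c^\infty(\R)$ be real and even, with $q(y)=y^2$ near $0$. Put $\vartheta_j(t)=\vartheta(t_j)-\lambda(t-t_j)$, and set
\begin{gather*}
V(t,y)=\zeta(Y)\cos\vartheta_j(t)\,q(y),\qquad\Omega(t,y)=\int_{t_j}^tV\big(\tau,y-2kh(t-\tau)\big)d\tau,\\
\Xi=\cZ(t,hx)\Psi(t,x),\qquad\cZ(t,y)=\zeta(y-Y)e^{-i\Omega(t,y)} .
\end{gather*}
The envelope solves $\partial_t\cZ+2kh\,\partial_y\cZ=-iV\cZ$. Two integrations by parts in $\tau$ give
\[
\Omega=-\lambda^{-1}\zeta(Y)\sin\vartheta_j\,q(y)+O(h)\quad\text{in }C^2_b(\R).
\]
Hence $\cZ$ is bounded in $C^2_b$, and
\begin{equation}\label{env}
\cZ(t,hx)=\zeta(Y)+O(h\la x\ra).
\end{equation}
At the end of the crossing there are no boundary terms, and repeated integration by parts gives $\Omega=O(h^{10})$.

At both ends of a crossing, $\Xi$ is supported in $|x|\ge2/h$, where $\Psi$ is exponentially close to a plane wave. We can therefore choose the initial value of $\vartheta$ or $\tilde\vartheta$ on each successive interval so that the jumps of $e$ are $O(h^9)$ in $L^2$.

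The definition is not circular. The number $\vartheta(t_j)$ depends only on the solution up to time $t_j$, and it determines $V$ on the crossing which starts there. Whatever these numbers are, $V$ is smooth, and each of its derivatives is bounded independently of $h$ and $T$; note that $h|Y'|\lesssim hn\le1$. For $t\le1/h$, the potential may be any one with the same properties which vanishes near $t=1/h$, for instance zero.

\begin{lemma}\label{l:test}
Away from the jumps, $\mathsf E:=\partial_te-J(\cL+U)e$ satisfies
\[
|\la w,J\mathsf E\ra|\lesssim h\|\rho w\|+h^{3/2}\|w\| .
\]
\end{lemma}

\begin{proof}
We show that $\mathsf E$ is $O(h\rho^2)$, plus a term $O(h^2)$ supported on a set of measure $O(1/h)$.

Outside the crossings, $U=\alpha_3-\frac12Y''(hx-Y)$ on the support of $\Xi$. A direct computation gives
\[
\big|\partial_t\Xi+i(-\partial_x^2+\mu+U)\Xi\big|=h^2|\zeta''(hx-Y)| .
\]
The remaining term $\cV\Xi$ is $O(h\rho^2)$, because $|x|\ge2/h$ on the support.

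During a crossing, the transport equation for $\cZ$ gives
\begin{align*}
\partial_t\Xi+i(\cL+U)\Xi={}&-ih^2\cZ_{yy}\Psi-2h\cZ_y(k\Psi+i\partial_x\Psi)-i\big(\cV(\cZ\Psi)-\cZ\cV\Psi\big)\\
&+\cZ\big(\partial_t+i(\cL+\alpha_3)\big)\Psi .
\end{align*}
The first term is $O(h^2)$ on the support of the envelope. The second is $O(h\rho^2)$. So is the third, since $\cV$ is real-linear and $\Im\cZ=O(h\la x\ra)$.

In the last term, the contributions of $\alpha_3$ cancel up to $O(|\alpha_3||\xi_2|)$. What is left is $\cZ\Psi_1$, where $\Psi_1$ is $(\partial_t+i\cL)\Psi$ computed with $\partial_t\vartheta=-\lambda$. The function $\Psi_1$ decays exponentially. It is odd, because
\[
\Psi(t,x)+\Psi(t,-x)=e^{i\vartheta}\xi_1+e^{-i\vartheta}\xi_2
\]
solves the linearized equation when $\partial_t\vartheta=-\lambda$. Its contribution to $\mathsf E$ is therefore $(\cZ(t,hx)-\cZ(t,-hx))\Psi_1=O(h\rho^2)$.
\end{proof}

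\subsection{Proof of Theorem \ref{th:sharp}}

Since $\cL+U$ is symmetric, away from the jumps we have
\[
\partial_t\la w,Je\ra=\la V_h\eta,e\ra+\alpha_3\la\eta,e\ra-\la\cN(w),e\ra+\la w,J\mathsf E\ra .
\]
The function $e$ is bounded. By \eqref{apri}, \eqref{NL1} and Lemma \ref{l:test}, the integral of the last two terms over $[1/h,T]$ is $O(h^{9/4}T)$. Outside the crossings, the first two terms are exponentially small. During a crossing, \eqref{env} gives
\[
\Re e=\zeta(Y)\cos\vartheta\,(\xi_1+\xi_2)+O(h\la x\ra),
\]
and $\vartheta-\vartheta_j=O(h^{1/2})$ by \eqref{apri}. By Lemma \ref{l:xi}, $\alpha_3\la\eta,e\ra=O(h^{5/2})$ and
\[
\la V_h\eta,e\ra=h^2\zeta(Y)^2\cos^2\vartheta_j\int x^2\eta(\xi_1+\xi_2)+O(h^{5/2}).
\]
Each crossing thus contributes at least a fixed positive multiple of $h$. The initial value of $\la w,Je\ra$, at $t=1/h$, is $O(h)$. The jumps contribute $O(nh^9)$. For $n_0$ large and $h$ small, we conclude that
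\begin{equation}\label{low}
\la w(T),Je(T)\ra\ge c'hn-Ch-Ch^{5/4}n\gtrsim hn .
\end{equation}
We have $\|e(T)\|\lesssim h^{-1/2}$. Since $|Y'(n)|\ge n/2$, an integration by parts gives $\|e(T)\|_{H^{-1}}\lesssim h^{-1/2}/n$.

Now let $T_{av\gamma}\eta_{\mu'}$ be any soliton with $\mu'\in I_0$, and put $\eta'=e^{-i\gamma(T)}T_{av\gamma}\eta_{\mu'}$. If $|a|+|v|\ge1$, then $\|\eta-\eta'\|$ is bounded below by a positive constant. So is $\|\eta+w(T)-\eta'\|$, by \eqref{apri}. This suffices, because $h^{3/2}n^2\le c^2$.

If $|a|+|v|\le1$, then $\eta-\eta'$ is exponentially small on the support of $e(T)$. Hence \eqref{low} also holds for $\eta+w(T)-\eta'$. Moreover, $T_{av\gamma}$ is then uniformly bounded on $H^1$. In both cases,
\[
\|T_{av\gamma}^{-1}\psi(T)-\eta_{\mu'}\|_{H^j}\gtrsim h^{3/2}n^{1+j},\qquad j=0,1 .
\]
These are the claimed lower bounds.

Finally, the potential constructed for $t\ge1/h$ vanishes near $t=1/h$ and for $t\ge T+1/h$. Choose $h_l\to0$ and $T_l=ch_l^{-7/4}$ such that $1/h_{l+1}>T_l+2/h_l$. We carry out the construction successively for $(h_l,T_l)$, each time keeping the potential already defined at earlier times. The result is a single potential with the last property in the theorem. \qed

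\end{document}
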